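\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{$\mathcal{X}$}
\newcommand{\A}{$\mathcal{A}$}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{Reduction of the $\Gr(4,n)$ cluster algebra\\ to special 2D kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the restriction of the full $\Gr(4,n)$ cluster algebra, which is infinite for $n\ge8$, to special 2D kinematics. For every even $n$ we prove that each cluster monomial becomes zero or a constant times a cluster monomial of $A_{n/2-3}\times A_{n/2-3}$. This confirms an expectation of He, Li, Tang and Yang, and shows that cluster adjacency is preserved. We also prove that the square root attached to any double arrow, unless it degenerates, becomes a difference of two compatible cluster monomials. This is the general form of the mixing letters $v-w$ and $1-vw$. As a consequence, the snake \XX-coordinates that Torres found in the two-loop MHV remainder function supply the whole 2D alphabet of any regular polylogarithm with cluster letters, at any weight.
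\end{abstract}

\section{Introduction}

Scattering amplitudes of planar $\mathcal N=4$ supersymmetric Yang-Mills theory are functions on the space $\Conf_n(\PP^3)$ of $n$ momentum twistors. Golden, Goncharov, Spradlin, Vergu and Volovich \cite{GGSVV} found that the singularities of two-loop MHV amplitudes are governed by the cluster algebra of $\Gr(4,n)$. It was later seen that, in a suitable normalization, neighbouring letters of the symbol belong to a common cluster \cite{DFG,GMSV}. For $n\ge8$ there are infinitely many cluster coordinates, and amplitudes also contain square roots, which have been associated with infinite sequences of mutations \cite{DFGK,ALS,HP}.

Special 2D kinematics \cite{AM} is much simpler, and its two-loop MHV remainder function is known for all $n$ \cite{HK}. Torres \cite{Torres} observed that the 2D configuration space carries the finite cluster algebra $A_{n/2-3}\times A_{n/2-3}$. He showed that the two-loop remainder function is built from the quantities $1+v_{ij}$, where $v_{ij}$ are the \XX-coordinates of snake triangulations. His analysis starts from the explicit two-loop formula and does not follow the four-dimensional cluster coordinates into the limit. It leaves unexplained the mixing letters $v-w$ and $1-vw$ of the three-loop octagon \cite{CHH}.

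The work closest to ours is that of He, Li, Tang and Yang \cite{HLTY}. They checked that 440 rational letters of $\Gr(4,8)$ become monomials in the 2D letters, and stated the expectation that this holds for every cluster variable at every multiplicity. They also traced the mixing letters to four-mass square roots. Since then the 2D limits have been computed for the three-loop MHV and two-loop NMHV symbols up to twelve points \cite{CZ}, and for the four-loop MHV and three-loop NMHV octagons \cite{CHJL}. Each of these results concerns a finite list of letters.

Here we treat the entire cluster algebra, for all even $n\ge 8$. Theorem \ref{T1} states that the members of a cluster which do not vanish in 2D kinematics become products of mutually non-crossing chords. Theorem \ref{T2} states that the non-degenerate square roots become binomials. Theorem \ref{T3} applies both results to functions. It extends the snake alphabet from two loops to every polylogarithm with cluster letters that is regular in 2D kinematics, and it gives the additional letters produced by a class of algebraic ones. The main tool is the Poisson bracket, which survives the restriction although mutations do not.

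The paper is organized as follows. Sections \ref{kin} and \ref{clu} recall the kinematics and the facts about cluster algebras that we use. Section \ref{conf} studies the bracket on the 2D configuration space. Section \ref{small} gives examples at $n=8$, $10$ and $12$, and section \ref{gen} proves the theorems for general $n$. Section \ref{concl} lists what remains open.

\section{Special 2D kinematics}\label{kin}

Let $n\ge8$ be even. Special 2D kinematics is the subspace $Y$ of $4\times n$ matrices with columns
\begin{equation}
Z_i=(Z_i^1,0,Z_i^3,0)\quad (i\ \text{even}),\qquad Z_i=(0,Z_i^2,0,Z_i^4)\quad (i\ \text{odd}).
\end{equation}
For $i,j$ of equal parity, the two-bracket $\vev{ij}$ is the determinant of the nonzero components. We write $\rho f$ for the restriction of a function $f$ to $Y$, and say that $f$ \emph{survives} if $\rho f\neq0$. A four-bracket survives only if it has two labels of each parity, and
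\begin{equation}
\rho\vev{ijkl}=\vev{ik}\vev{jl}\qquad (i,k\ \text{odd},\ \ j,l\ \text{even}).\label{four}
\end{equation}
Thus $\rho$ maps the ring $\sA$ generated by the four-brackets to the ring $\sB$ generated by the two-brackets. These are the rings of invariants of $SL(4)$ and $SL(2)\times SL(2)$, so both have unique factorization, and their primes are irreducible as polynomials in the twistors. The words \emph{homogeneous} and \emph{degree} refer to each twistor separately. Monomials may carry a nonzero constant factor.

The odd labels form one polygon with $n/2$ vertices, and the even labels form another. A two-bracket $\vev e$ corresponds to a chord $e$, which is a side or a diagonal. Two chords \emph{cross} if they belong to the same polygon and meet in its interior. The snake \XX-coordinates of \cite{Torres}, one for each diagonal, are
\begin{equation}
v_{ij}=\frac{\vev{i,i+2}\vev{j,j+2}}{\vev{i,j+2}\vev{i+2,j}},\qquad
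1+v_{ij}=\frac{\vev{ij}\vev{i+2,j+2}}{\vev{i,j+2}\vev{i+2,j}} .
\end{equation}
The $1+v_{ij}$ are the inverses of the usual cross ratios $u_{ij}$. They form a multiplicative basis for the Laurent monomials of degree zero in the two-brackets \cite{Brown}. For any cyclically ordered quadrilateral $abcd$, a telescoping product gives
\begin{equation}
1+\frac{\vev{ab}\vev{cd}}{\vev{ad}\vev{bc}}=\prod_{a\le i<b}\ \prod_{c\le j<d}(1+v_{ij}),\label{rect}
\end{equation}
with $i,j$ running in steps of two. The snake coordinates are the cases with a single factor.

\section{Cluster algebras and Poisson brackets}\label{clu}

We include the frozen variables among the \A-coordinates of every cluster. A \emph{cluster monomial} is a product of \A-coordinates of one cluster. A mutation has the form $x_kx_k'=M_++M_-$, and the \XX-coordinate at the vertex $k$ is $y_k=M_+/M_-$.

Let $E_{ij}=Z_j\cdot\partial/\partial Z_i$ and $s_{ij}=\operatorname{sgn}(j-i)$, and define
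\begin{equation}
\{f,g\}=\sum_{i,j}s_{ij}\,(E_{ij}f)(E_{ji}g).\label{br}
\end{equation}
This bracket preserves $\sA$ and adds degrees. We call $f$ and $g$ \emph{log-canonical} if $\{\log f,\log g\}$ is constant. We use three known facts.
\begin{itemize}
\item The ring $\sA$ is a cluster algebra, with homogeneous \A-coordinates and with \XX-coordinates of degree zero \cite{Scott}. Its \A-coordinates are irreducible and pairwise non-proportional \cite{GLS}.
\item Every element of $\sA$ is a Laurent polynomial in every cluster \cite{FZ}.
\item Any two members of a cluster are log-canonical \cite{GSV}.
\end{itemize}
The last fact is usually stated for the Sklyanin bracket on the ratios $\vev{ijkl}/\vev{1234}$. On these ratios, (\ref{br}) is $-2$ times the Sklyanin bracket of \cite{GMSV}. The two versions are equivalent, because $\{\log\vev{1234},\cdot\}$ only counts the total degree in $Z_5,\dots,Z_n$.

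For $j\ne k$, the variable $x_j$ is log-canonical with $x_k'=M_-(1+y_k)/x_k$, and hence with both $y_k$ and $1+y_k$. Therefore
\begin{equation}
\{y_k,x_j\}=0\qquad(j\neq k).\label{yx}
\end{equation}

Square roots arise from a \emph{Kronecker pair}: two mutable variables $x_1,x_2$ of a cluster joined by exactly two arrows \cite{DFGK,ALS,HP}. Their \XX-coordinates can be written
\begin{equation}
y_1=\frac{M_2x_2^2}{M_3},\qquad y_2=\frac{M_3}{M_1x_1^2},
\end{equation}
where $M_1,M_2,M_3$ are products of the other variables of the cluster, with no factor common to all three. Put
\begin{equation}
P=\frac{M_1x_1^2+M_2x_2^2+M_3}{x_1x_2},\quad F=M_1M_2,\quad
\tau=\frac{P^2}{F}=\frac{(1+y_2+y_1y_2)^2}{y_1y_2}.\label{PF}
\end{equation}
By the exchange relations, $x_1$ and $x_2$ both divide the numerator of $P$, so $P\in\sA$. The square root of the pair is $\sqrt\Delta=\lambda_+-\lambda_-$, where $\Delta=P^2-4F$ and $\lambda_\pm$ are the roots of $\lambda^2-P\lambda+F$.

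\section{Configuration space and its Poisson structure}\label{conf}

The 2D configuration space is $\Conf_{n/2}(\PP^1)\times\Conf_{n/2}(\PP^1)$, and $\sB$ is a cluster algebra of type $A_{n/2-3}\times A_{n/2-3}$ \cite{Torres}. A cluster $T$ is a pair of triangulations, and a cluster monomial is a product of mutually non-crossing chords. Each diagonal $e\in T$ has an \XX-coordinate $y_e$, a cross ratio of the quadrilateral around it. The $y_e$ generate the field of rational functions of degree zero.

We cannot relate $\sA$ to $\sB$ by following mutations. Define the \emph{charge} of a homogeneous $f\in\sA$ as its total degree in the even twistors minus its total degree in the odd ones. On $Y$, the matrix $\operatorname{diag}(t,t^{-1},t,t^{-1})\in SL(4)$ rescales even twistors by $t$ and odd twistors by $t^{-1}$. Hence an element of nonzero charge does not survive. Every cluster contains such an element, since $\vev{1235}$ is a Laurent polynomial in it. So $Y$ meets no cluster torus, and lies in the deep locus in the sense of \cite{CGSS}. For example, both sides of
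\[
\vev{1235}\vev{1246}=\vev{1234}\vev{1256}+\vev{1236}\vev{1245}
\]
vanish on $Y$, and the corresponding \XX-coordinate becomes $-1$.

The bracket behaves better, as it does on other fixed loci of Poisson symmetries \cite{Xu}. Define a bracket on $\sB$ by (\ref{br}), with the sum restricted to $i,j$ of equal parity.

\begin{lemma}\label{L1}
If $f\in\sA$ is homogeneous and survives, then $\rho\{f,g\}=\{\rho f,\rho g\}$ for all $g\in\sA$.
\end{lemma}
\begin{proof}
The charge of $f$ is zero. If $i,j$ have opposite parity, $E_{ij}f$ has charge $\pm2$ and vanishes on $Y$. If they have equal parity, $E_{ij}$ is tangent to $Y$ and commutes with $\rho$.
\end{proof}

Chords of different polygons commute. Within one polygon the definition gives
\begin{equation}
\{\vev{ab},\vev{cd}\}=(s_{ac}+s_{bd})\vev{ad}\vev{cb}+(s_{ad}+s_{bc})\vev{ac}\vev{bd}.
\end{equation}
If the chords share an endpoint, the right side is a multiple of $\vev{ab}\vev{cd}$. If they are disjoint and do not cross, the two coefficients agree, and the Pl\"ucker relation gives the same conclusion. Non-crossing chords are therefore log-canonical. For crossing chords,
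\begin{equation}
\{\vev{ab},\vev{cd}\}=2\vev{ad}\vev{cb}\qquad(a<c<b<d).\label{cross}
\end{equation}
Below we write the nonzero components of $Z_i$ as $t_i(1,z_i)$, so that $\vev{ij}=t_it_j(z_j-z_i)$.

\begin{lemma}\label{L2}
If the Laurent monomials $\prod\vev e^{r_e}$ and $\prod\vev e^{r'_e}$ are log-canonical, then $r_er'_{e'}=r_{e'}r'_e$ for every crossing pair $e,e'$.
\end{lemma}
\begin{proof}
The bracket of their logarithms is a constant plus
\[
2\sum_{a<c<b<d}(r_{ab}r'_{cd}-r_{cd}r'_{ab})\frac{\vev{ad}\vev{cb}}{\vev{ab}\vev{cd}} .
\]
The residue at $z_a=z_b$ followed by the residue at $z_c=z_d$ isolates one coefficient, which must therefore vanish.
\end{proof}

Let $\varphi$ have degree zero. From $E_{ja}z_j=(t_a/t_j)(z_a-z_j)$ we obtain, for $a<b$,
\begin{equation}
\{\log\vev{ab},\varphi\}=2\sum_{a<j<b}\frac{(z_j-z_a)(z_j-z_b)}{z_b-z_a}\,\frac{\partial\varphi}{\partial z_j},\label{bend}
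\end{equation}
where $j$ has the parity of $a$. This is an infinitesimal M\"obius transformation fixing $z_a$ and $z_b$, applied on one side of the chord, like the bending flows of \cite{KM}. It has two consequences.

First, a side of a polygon commutes with every function of degree zero. A homogeneous element of $\sB$ is a monomial times such a function, so a side is log-canonical with every homogeneous element.

Second, let $e$ be a diagonal of $T$. The quadrilateral around any other diagonal of that polygon lies on one side of $e$, so its cross ratio does not change. In the quadrilateral around $e$ exactly one vertex moves, and (\ref{bend}) gives $\{\log\vev e,y_e\}=\pm2y_e$. Hence
\begin{equation}
\{\log\vev e,\varphi\}=\pm2\,y_e\frac{\partial\varphi}{\partial y_e}.\label{euler}
\end{equation}
In particular, a rational function of degree zero that is log-canonical with all chords of $T$ is a Laurent monomial in the $y_e$.

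The next lemma is what excludes new factors. For a prime $p\in\sB$, let $O_p$ be the ring of fractions with denominator prime to $p$, and let $K_p=O_p/pO_p$. For a unit $g$ of $O_p$, the operator $g\{p,\cdot\}$ preserves $pO_p$ and so induces a derivation of $K_p$.

\begin{lemma}\label{L3}
Let $p\in\sB$ be a homogeneous prime, and let $\partial$ be the derivation of $K_p$ induced by $g\{p,\cdot\}$. If every two-bracket is annihilated by some power of $\partial$, then $p$ is proportional to a two-bracket.
\end{lemma}
\begin{proof}
Suppose it is not. Then the $q_e(t)=\exp(t\partial)\vev e$ are nonzero polynomials in $K_p[t]$, and they satisfy the Pl\"ucker relations. They are constant for sides, because sides are log-canonical with $p$.

We claim that any such family on a polygon is constant. As for friezes \cite{CC}, we remove one vertex at a time. Label the vertices $1,\dots,k$; the case $k=3$ is trivial. For $k\ge4$, suppose that every $q_{j-1,j+1}$ with $2\le j\le k-1$ is nonconstant. Then $\deg q_{13}>\deg q_{12}$, and the relation
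\[
q_{1j}\,q_{j-1,j+1}=q_{1,j-1}\,q_{j,j+1}+q_{1,j+1}\,q_{j-1,j}
\]
gives $\deg q_{1,j+1}>\deg q_{1j}$ successively for $j=3,\dots,k-1$. This is impossible, since $q_{1k}$ is a side. So some $q_{j-1,j+1}$ is constant. By induction the family is constant on the polygon without the vertex $j$. The Pl\"ucker relation for $j-1,j,j+1,l$ then shows that each $q_{jl}$ is constant. This proves the claim.

Thus $p$ divides $\{p,\vev e\}$ for every $e$. The quotient has the degree of $\vev e$, so it is a constant times $\vev e$, and $p$ is log-canonical with all chords. Expand $p$ in a cluster $T$ and divide by one of its terms. By (\ref{euler}) the result is a Laurent monomial. So $p$ is a Laurent monomial in two-brackets and is prime, a contradiction.
\end{proof}

\section{Results for $n=8$, $10$ and $12$}\label{small}

These cases illustrate the statements proved in the next section.

\subsection{$n=8$}
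The snake coordinates are $v=v_{15}$, $w=v_{26}$ and their inverses. One of the quadratic \A-coordinates restricts as
\[
\rho\big(\vev{1236}\vev{1478}-\vev{1234}\vev{1678}\big)=\vev{13}\vev{17}\big(\vev{26}\vev{48}-\vev{24}\vev{68}\big)=\vev{13}\vev{17}\vev{28}\vev{46}.
\]
Other polynomials need not collapse in this way. The Kronecker pair of a four-mass box \cite{DFGK,ALS} has
\begin{align*}
P&=\vev{1256}\vev{3478}-\vev{1234}\vev{5678}-\vev{1278}\vev{3456},\\
F&=\vev{1234}\vev{3456}\vev{5678}\vev{1278}.
\end{align*}
Here $\rho P=f_++f_-$ and $\rho F=f_+f_-$, with
\[
f_+=\vev{13}\vev{57}\vev{28}\vev{46},\qquad f_-=\vev{17}\vev{35}\vev{24}\vev{68},\qquad f_+/f_-=v/w .
\]
The root becomes proportional to $v-w$, and its cyclic image to $1-vw$, as found in \cite{CHH,HLTY}.

\subsection{$n=10$}
One \A-coordinate can produce several diagonals of the same polygon. For a letter of the two-loop MHV amplitude we find
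\[
\rho\big(\vev{1256}\vev{2378}-\vev{1278}\vev{2356}\big)=-\vev{13}\vev{57}\vev{26}\vev{28}.
\]
The diagonals $\vev{26}$ and $\vev{28}$ do not cross, and they triangulate the even pentagon.

\subsection{$n=12$}
The coordinates $\vev{3,4,11,12}$, $\vev{4,5,10,11}$ and $\vev{5,6,9,10}$ belong to one cluster. Their restrictions contain the diagonals
\[
\vev{3,11},\ \vev{5,11},\ \vev{5,9}\qquad\text{and}\qquad\vev{4,12},\ \vev{4,10},\ \vev{6,10},
\]
which form a snake in each hexagon. Other clusters give other triangulations: the $\vev{1,2,j,j+1}$ give two fans. Their \XX-coordinates bring no new letters. For instance, (\ref{rect}) gives $1+\vev{13}\vev{59}/(\vev{19}\vev{35})=(1+v_{15})(1+v_{17})$.

\section{General $n$ external particles}\label{gen}

We use the following standard remark twice.
\begin{itemize}
\item[(U)] If an integral domain over $\CC$ is generated by sums of eigenvectors of a derivation, then every unit is an eigenvector.
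\end{itemize}
Indeed, the ring is graded by the eigenvalues, which we order lexicographically. If $uu'=1$, the product of the highest components and the product of the lowest components both have eigenvalue zero. So $u$ has only one component.

\subsection{Cluster coordinates}

\begin{theorem}\label{T1}
Every cluster monomial of $\Gr(4,n)$ restricts to zero or to a constant times a cluster monomial of $A_{n/2-3}\times A_{n/2-3}$. Moreover, if two surviving \A-coordinates are log-canonical, no chord of one crosses a chord of the other.
\end{theorem}
\begin{proof}
Let $M$ be a cluster monomial with $f=\rho M\neq0$. Every Laurent monomial in a cluster containing the factors of $M$ is an eigenvector of $\{\log M,\cdot\}$. So each $h\in\sA$ is annihilated by a polynomial in this operator with simple roots. This is an identity in $\sA[1/M]$. By Lemma \ref{L1}, the same polynomial in
\[
D=\{\log f,\cdot\}
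\]
annihilates $\rho h$. Hence $\rho h$ is a sum of eigenvectors of $D$ in $\sB[1/f]$.

Let $R$ be $\sB$ with $f$ and the sides inverted. The sides and $f$ are eigenvectors of $D$. By (\ref{four}), each two-bracket is some $\rho h$ divided by a side, so it is also a sum of eigenvectors. Thus (U) applies to $R$, and each prime factor $p$ of $f$ satisfies
\begin{equation}
Dp=\nu p,\qquad\nu\in\CC.\label{eig}
\end{equation}

The prime $p$ is homogeneous, since $f$ is. Write $f=p^rg$ with $g$ prime to $p$, so that $D=\frac rp\{p,\cdot\}+\{\log g,\cdot\}$. For $h\in O_p$, equation (\ref{eig}) gives
\[
D(p^{-k}h)=p^{-k}(Dh-k\nu h)\ \in\ p^{-k-1}\big(r\{p,h\}+pO_p\big).
\]
By induction, $p^kD^kh$ lies in $O_p$ and its class in $K_p$ is $\partial^kh$, where $\partial$ is induced by $r\{p,\cdot\}$. If $h$ is a two-bracket, the $D^kh$ span a finite-dimensional space, so their poles along $p$ have bounded order. Therefore $\partial^kh=0$ for large $k$. By Lemma \ref{L3}, $p$ is proportional to a two-bracket.

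We have shown that $f=c\prod\vev e^{r_e}$. If $r_e>0$, then $f$ and $\vev e$ are log-canonical by (\ref{eig}). Lemma \ref{L2} then gives $r_{e'}=0$ for every $e'$ crossing $e$. This proves the first statement.

For the second, the two restrictions are log-canonical by Lemma \ref{L1}. Let their exponents be $r_e$ and $r'_e$. If $e$ crosses $e'$ and $r_e>0$, then $r_{e'}=0$ by the first statement, and Lemma \ref{L2} gives $r'_{e'}=0$.
\end{proof}

Applied to the product of the surviving members of a cluster, the theorem assigns a partial triangulation of the two polygons to every cluster of $\Gr(4,n)$. The snakes of the necklace of \cite{Torres} all arise in this way. For even $s$, the coordinates $\vev{i,i+1,j,j+1}$ with $i\neq j$ and $i+j\equiv s \bmod n$ are pairwise weakly separated, so they lie in a cluster \cite{OPS}. They restrict to $\pm\vev{ij}\vev{i+1,j+1}$. This gives all chords whose endpoints add up to $s$ or $s+2$ modulo $n$, which is a snake in each polygon.

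\begin{corollary}
Let $y=M_+/M_-$ be an \XX-coordinate of $\Gr(4,n)$ for which $M_+$ and $M_-$ survive. Then $\rho y$ is a constant or an \XX-coordinate of $A_{n/2-3}\times A_{n/2-3}$.
\end{corollary}
\begin{proof}
Let $xx'=M_++M_-$ and suppose $\rho y$ is not constant. Then $x$ and $x'$ survive. Choose $T$ containing the chords of $\rho(xM_+M_-)$. By (\ref{euler}), $\rho y$ is a Laurent monomial in the $y_e$. In the Laurent ring of $T$, the prime factors of $1+\rho y=\rho(xx')/\rho M_-$ are the chords $e'$ of $\rho x'$ outside $T$. As a factor of this binomial, each $\vev{e'}$ is a monomial times $1+c\eta$, where $\rho y$ is proportional to a power of the primitive monomial $\eta$.

Suppose $e'$ crosses two diagonals $e_1,e_2$ of $T$. Some nontrivial $\vev{e_1}^{k_1}\vev{e_2}^{k_2}$ commutes with $\eta$. It is then log-canonical with $\vev{e'}$, against Lemma \ref{L2}. So $e'$ is the flip of one diagonal $e$, and $\vev{e'}$ is a monomial times $1+y_e$. The diagonal $e$ is determined by $\eta$, and $1+\rho y$ is square-free. Hence $1+\rho y$ is a monomial times $1+y_e$, and $\rho y=y_e^{\pm1}$.
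\end{proof}

\subsection{Square roots and mixing letters}

Call a Kronecker pair \emph{non-degenerate} if $F$ survives and $\rho\tau$ is not constant. In the other cases $\rho\Delta$ is either $(\rho P)^2$ or a constant, possibly zero, times the cluster monomial $\rho F$.

\begin{theorem}\label{T2}
For every non-degenerate Kronecker pair of $\Gr(4,n)$ there are monomials $f_+,f_-$ in one cluster $T$ of $A_{n/2-3}\times A_{n/2-3}$ such that
\[
\rho P=f_++f_-,\qquad\rho F=f_+f_-,\qquad\rho\Delta=(f_+-f_-)^2 .
\]
The root is thus a monomial times the mixing letter $1-\mu$, where $\mu=f_+/f_-$ is a Laurent monomial in the \XX-coordinates of $T$.
\end{theorem}
\begin{proof}
\emph{Step 1: an identity in four dimensions.} Put $\delta=\{\tau,\cdot\}$ and $Q=\tau(\tau-4)$. By (\ref{yx}), $\delta$ annihilates the variables $x_j$ of the cluster other than $x_1,x_2$. It also annihilates $P$, because $P^2=\tau F$. Evaluating $\{\log y_1,\log y_2\}$ in two ways shows that $\{\log y_1,\log x_1\}$ and $\{\log y_2,\log x_2\}$ equal the same constant $\kappa$. So $\delta x_k=\kappa x_ky_k\,\partial\tau/\partial y_k$ for $k=1,2$, and (\ref{PF}) gives
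\[
\delta x_1=\kappa\frac PF\,(2M_2x_2-Px_1),\qquad \delta x_2=\kappa\frac PF\,(Px_2-2M_1x_1).
\]
This action is linear over the field annihilated by $\delta$, and its square is $\kappa^2Q$.

Every $h\in\sA$ is Laurent in the given cluster and in its mutations at $x_1$ and $x_2$. For an acyclic seed with coprime exchange polynomials, the upper and lower bounds coincide \cite{BFZ}. We apply this with the $x_j$ frozen, and find that $h$ is a polynomial in $x_1,x_1',x_2,x_2'$ over $\CC[x_j^{\pm1}]$. Up to monomials in the $x_j$, we have $x_1'=Px_2-M_1x_1$ and $x_2'=Px_1-M_2x_2$. So $h$ is a polynomial in $x_1,x_2$, of some degree $d$, with coefficients annihilated by $\delta$. It follows that
\begin{equation}
\prod_{k=1}^{d}\big(\delta^2-k^2\kappa^2Q\big)\,\delta h=0.\label{ode}
\end{equation}
By Lemma \ref{L1}, applied to $P$ and $F$, this identity restricts to $Y$. From now on we work on $Y$ and omit $\rho$. Since $\delta$ annihilates the sides, (\ref{ode}) holds for every two-bracket $h$. By (\ref{euler}), $\delta\neq0$ because $\tau$ is not constant. In particular $\kappa\ne0$.

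In steps 2 to 4 we suppose that $Q$ is not the square of a rational function, and derive a contradiction. Let $\Pi$ be the set of prime factors of $FP\Delta$ in $\sB$. For $p\in\Pi$ not dividing $F$ we can write
\begin{equation}
\tau-c=p^rg,\qquad c\in\{0,4\},\label{loc}
\end{equation}
where $g$ is a unit of $O_p$ and $r\ge1$ is the order of $Q$ along $p$.

\emph{Step 2: the chords in $\Pi$ do not cross.} Adjoin $\sqrt Q$ to $\sB$ and invert $F$, $Q$ and the sides. By (\ref{ode}), remark (U) applies to the derivation $\delta/\sqrt Q$ of this domain. Each $p\in\Pi$ is a unit there, so $\delta p=\nu\sqrt Q\,p$. As $\delta p$ is rational and $\sqrt Q$ is not, $\delta p=0$.

Suppose two chords $e,e'$ in $\Pi$ cross. By Theorem \ref{T1}, one of them, say $p=\vev e$, does not divide $F$. Inserting (\ref{loc}) in $\delta\vev{e'}=0$ shows that $\vev e$ divides $\{\vev e,\vev{e'}\}$. This contradicts (\ref{cross}).

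\emph{Step 3: the other primes in $\Pi$ have $r=2$.} Such a prime does not divide $F$, by Theorem \ref{T1}, so
\[
\delta=p^{r-1}\big(rg\{p,\cdot\}+p\{g,\cdot\}\big).
\]
If $r=1$, reducing (\ref{ode}) modulo $p$ shows that $g\{p,\cdot\}$ is nilpotent on each two-bracket in $K_p$. This contradicts Lemma \ref{L3}. If $r\ge3$, then since $\delta p=0$, the operator $\delta^2$ raises the order along $p$ by at least $2r-2>r$. Multiplication by $Q$ raises it by exactly $r$. Each factor $\delta^2-k^2\kappa^2Q$ is therefore injective, and (\ref{ode}) gives $\delta=0$, again a contradiction.

\emph{Step 4: $Q$ is a square.} By steps 2 and 3 there is a cluster $T$ containing the chords of $F$ such that $Q=NG^2$, with $G$ rational and $N$ a monomial in $T$. Let $L$ be the Laurent ring of $T$, which contains $\tau$. Then $L[\sqrt N]$ is the Laurent ring of a finer lattice, so it is integrally closed and its units are monomials. The solutions $\mu^{\pm1}=\frac12(\tau-2\pm\sqrt Q)$ of $\mu^2-(\tau-2)\mu+1=0$ are integral over it and lie in its field of fractions. So $\mu$ is a monomial, and the conjugation $\sqrt N\to-\sqrt N$ sends it to $\pm\mu$. But the same conjugation sends $\mu$ to $1/\mu$. Hence $\mu$ and $\tau$ are constant, which is the required contradiction.

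\emph{Step 5.} Now $\Delta=QF^2/P^2$ is a square, so the roots $f_\pm$ of $\lambda^2-P\lambda+F$ are rational. They are integral over $\sB$, and therefore belong to $\sB$. Their product $F$ is a cluster monomial by Theorem \ref{T1}, so they are monomials in one cluster. Their ratio has degree zero, and (\ref{euler}) gives the last statement.
\end{proof}

\subsection{Polylogarithms of any weight}

Let $\phi_1,\dots,\phi_l$ be algebraic functions of the twistors. A polylogarithm of weight zero in these letters is a constant. One of weight at most $k$ is a multivalued function $\Phi$ with
\begin{equation}
d\Phi=\sum_i\Phi_i\,d\log\phi_i,\label{dphi}
\end{equation}
where the $\Phi_i$ have weight at most $k-1$. Its symbol is $\mathcal S(\Phi)=\sum_i\mathcal S(\Phi_i)\otimes\phi_i$.

If the letters are multiplicatively independent modulo constants, the $\Phi_i$ are unique. We recall the standard reason. On a cover where the letters are single-valued, a $k$-fold discontinuity of $\Phi$ equals its symbol evaluated on the periods of the $d\log\phi_i$, and these periods are independent. So the symbol is determined by $\Phi$, and by induction it vanishes only if the weight is at most $k-1$. A relation $\sum\Phi_i\,d\log\phi_i=0$ can be read as the differential of a constant. This lowers the weight of the $\Phi_i$ step by step, until they vanish.

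For a non-degenerate Kronecker pair, we call the following letters \emph{admissible}: the root $\sqrt\Delta$, and any pair $\psi_\pm=\alpha+\beta\lambda_\pm$ in which $\alpha\in\sA$, $\beta$ is a surviving monomial in \A-coordinates, and $\psi_+\psi_-$ is a monomial in \A-coordinates. The $\lambda_\pm$ are admissible. So are $M_1x_1-x_2\lambda_\pm$ when $x_2$ survives, since their product is $-M_1M_3$.

We call $\Phi$ \emph{regular} if one of its branches is holomorphic, as a function of all twistor components, near a generic point of $Y$. This is the usual physical requirement on amplitudes in the Euclidean region \cite{CHH}, where 2D kinematics sets no Mandelstam invariant to zero.

\begin{theorem}\label{T3}
Let $\Phi$ be a regular polylogarithm of any weight, invariant under rescaling of the twistors.
\begin{enumerate}
\item[(a)] If its letters are \A-coordinates of $\Gr(4,n)$, then $\rho\Phi$ is a polylogarithm in the snake letters $1+v_{ij}$. Its symbol is obtained by deleting all words with a letter that does not survive and applying $\rho$ to the rest.
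\item[(b)] If in addition neighbouring letters of $\mathcal S(\Phi)$ always share a cluster, or are merely log-canonical, then neighbouring chords in $\mathcal S(\rho\Phi)$ never cross.
\item[(c)] If admissible letters are also allowed, then $\rho\Phi$ is a polylogarithm in the $1+v_{ij}$ and one mixing letter $1-\mu$ for each square root.
\end{enumerate}
\end{theorem}
\begin{proof}
We first simplify the letters in case (c). By Theorem \ref{T2}, on a suitable labelling of the sheets, $\rho\psi_\pm\in\sB$ and
\[
\rho\psi_+-\rho\psi_-=\rho\beta\,(f_+-f_-)\neq0 .
\]
If both $\psi_\pm$ survive, their product restricts to a monomial by Theorem \ref{T1}, and so does each factor. Otherwise one of them restricts to $\pm\rho\beta\,(f_+-f_-)$, and we eliminate the other using $\psi_+\psi_-$. Thus in all cases the only letters that do not survive are \A-coordinates. Every surviving letter restricts to a Laurent monomial in two-brackets, possibly times $1-\mu$.

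Take a small ball $\Omega$ in the space of $4\times n$ matrices, centred on $Y$, on which $\Phi$ is holomorphic and the surviving letters are holomorphic and nonzero. The other letters define distinct reduced hypersurfaces through the centre, with no common component. Let $H$ be their union. A multiplicative relation can involve only surviving letters, so we make the letters independent by discarding some of these.

Continuation around a loop in $\Omega\setminus H$ leaves $\Phi$ and the letters unchanged. By uniqueness it leaves each $\Phi_i$ unchanged. Near a smooth point of $H$ with local equation $x=0$, a polylogarithm is a polynomial in $\log x$ with holomorphic coefficients. So the single-valued $\Phi_i$ are holomorphic there. They extend to all of $\Omega$, because the singular set of $H$ has codimension at least two.

Let $\phi_i=x$ be a letter that does not survive. Since $d\Phi$ has no pole, $\Phi_i$ vanishes on $x=0$, and $\Phi_i/x$ is holomorphic. The term $(\Phi_i/x)\,dx$ of (\ref{dphi}) then pulls back to zero on $Y$, where $x$ vanishes identically. We obtain
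\[
d(\rho\Phi)=\sum_{\phi_i\ \text{surviving}}\rho\Phi_i\ d\log\rho\phi_i .
\]
Each $\Phi_i$ is holomorphic on $\Omega$, so we can repeat the argument at lower weight. This shows that $\rho\Phi$ is a polylogarithm in the two-brackets and the $1-\mu$, and it proves the rule for the symbol. Statement (b) follows from that rule and Theorem \ref{T1}.

Finally, use independent letters on $Y$ that include all two-brackets, and let $G_e$ be the coefficient of $d\log\vev e$ in $d(\rho\Phi)$. Invariance under rescaling of $Z_i$ gives $\sum_{e\ni i}G_e=0$. Hence $\sum G_e\,d\log\vev e$ is a combination of the $d\log(1+v_{ij})$. By uniqueness all coefficients are again invariant under rescaling. Induction on the weight completes (a) and (c).
\end{proof}

The letters of the two-loop MHV remainder function are \A-coordinates \cite{CH,GGSVV}. So the snake alphabet of \cite{Torres} is the weight-four case of (a), obtained from regularity without the formula of \cite{HK}. When $4\nmid n$, neighbouring letters of the BDS-like normalized two-loop MHV amplitude are log-canonical \cite{GMSV}. In four dimensions this is only conjectured there to imply adjacency. Part (b) shows that it does imply adjacency in 2D kinematics. Part (a) also shows that no set of \A-coordinates, of any degree, can produce $v-w$ or $1-vw$ in a regular function.

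\section{Conclusion}\label{concl}

We have shown that the whole $\Gr(4,n)$ cluster algebra reduces, in special 2D kinematics, to the finite algebra $A_{n/2-3}\times A_{n/2-3}$, with compatible coordinates going to compatible coordinates or to zero. The snake letters therefore suffice at every weight for regular functions with cluster letters. Each non-degenerate double arrow gives one binomial, and with admissible letters this binomial is the only addition to the alphabet.

Theorems \ref{T1} and \ref{T2} use no assumption about amplitudes. Theorem \ref{T3} applies to an amplitude only when its four-dimensional letters are of the stated kind, and we have not proved this at all loop orders. It controls letters, and does not explain why only logarithms occur at two loops. Nor does it cover the two new roots of the four-loop octagon \cite{CHJL}. These are defined by four lines that coincide in pairs on $Y$, so their discriminants vanish identically there. Extending Theorem \ref{T3} to such roots and to all algebraic letters would be a step towards the all-loop octagon conjecture of \cite{HLTY}, which remains open.

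\end{document}
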